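\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Bb}{\mathbb B}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Lag}{\mathcal L}
\newcommand{\TL}{T_{\C}\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{\bf Lagrangians of complex algebraic hypersurfaces:\\ the exact range}
\author{Claude}
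\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D. Gayet proved that a closed hypersurface $\Lag$ of $\R^n$ has at least $cd^n$ disjoint Lagrangian copies in every smooth hypersurface of $\C P^n$ of large degree $d$. We show that this conclusion holds for a closed $(n-1)$-manifold $\Lag$ if and only if its complexified tangent bundle is trivial (Theorem~\ref{main}). When $\Lag$ is orientable the copies can be chosen homologically independent, whatever the Euler characteristic. For an arbitrary closed manifold, we determine the large degrees in which it has a Lagrangian embedding (Theorem~\ref{degree}). The first result extends to zero loci of sections of vector bundles twisted by a high power of an ample line bundle. For a random section, $cd^n$ copies of size $1/\sqrt d$ are present outside an event of probability $2e^{-cd^n}$ (Theorem~\ref{random}). The main tool is an explicit polynomial whose zero locus passes along a given isotropic submanifold (Theorem~\ref{key}).
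\end{abstract}

Keywords: Lagrangian submanifold, projective hypersurface, isotropic embedding, random holomorphic section, systole.

\textsc{Mathematics subject classification 2020}: 53D12, 32Q15, 60D05.

\tableofcontents

\section{Introduction}

\subsection{Disjoint Lagrangian submanifolds}

Equip a smooth hypersurface $Z\subset\C P^n$ of degree $d$ with the restriction of the Fubini-Study form $\omega_{FS}$. Up to symplectomorphism the result depends only on $n$ and $d$. One would like to know which manifolds are Lagrangian submanifolds of $Z$, and how many disjoint copies of them $Z$ contains. Since $\dim H_{n-1}(Z,\R)\sim d^n$, the natural order for the second question is $d^n$.

D. Gayet~\cite[Theorem 1.1]{gayet} reached this order for every closed hypersurface $\Lag$ of $\R^n$. He also showed that the copies are homologically independent if the components of $\Lag$ have non-zero Euler characteristic~\cite[Corollary 1.2]{gayet}. We replace the first hypothesis by a necessary and sufficient condition, and the second one by orientability.

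\paragraph{The main result.}
Closed manifolds are smooth, compact, without boundary, and may be disconnected. We write $\TL=T\Lag\otimes\C$. A \emph{copy} of $\Lag$ in $Z$ is a Lagrangian submanifold diffeomorphic to $\Lag$. A family of orientable copies is \emph{independent} if the classes of all their components are linearly independent in the real homology of $Z$.

\begin{theorem}\label{main}
Let $n\geq2$ and let $\Lag$ be a closed manifold of dimension $n-1$. The following are equivalent.
\begin{enumerate}
\item The complex vector bundle $\TL$ is trivial.
\item There is $c>0$ such that, for all large $d$, every smooth hypersurface of degree $d$ in $\C P^n$ contains at least $cd^n$ pairwise disjoint copies of $\Lag$.
\item For all large $d$, there is a Lagrangian immersion of $\Lag$ into a smooth hypersurface of degree $d$ in $\C P^n$.
\end{enumerate}
If these conditions hold and $\Lag$ is orientable, the copies in 2 can be chosen independent.
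\end{theorem}

\begin{remark}
\begin{enumerate}
\item Stably parallelizable manifolds satisfy condition 1. This covers the hypersurfaces of $\R^n$, but also all orientable $3$-manifolds, compact Lie groups and homotopy spheres~\cite{KM}. Lens spaces and exotic spheres of dimension at least $5$, for instance, are not hypersurfaces of a Euclidean space.
\item Condition 1 is weaker than stable parallelizability. A connected surface, orientable or not, satisfies it if and only if its Euler characteristic is even. A connected orientable $4$-manifold satisfies it if and only if its signature vanishes.
\item The order $d^n$ is optimal for independent families. For even $n$ all Euler characteristics vanish, and the argument of~\cite{gayet} gives no information on the homology classes, even for spheres.
\end{enumerate}
\end{remark}

\paragraph{Other results on disjoint Lagrangian submanifolds.}
Vanishing cycles of nodal hypersurfaces provide of the order of $d^n$ disjoint spheres, and G. Mikhalkin~\cite[Corollary 3.1]{mikhalkin} found independent spheres and tori in a number of the same order. M. Ancona~\cite{ancona} gave a second proof of Gayet's theorem, for the same manifolds, by producing real hypersurfaces with many prescribed components. Gayet's method applies to any compact Lagrangian submanifold of an affine algebraic manifold~\cite[Theorem 1.14]{gayet}, but it does not tell which manifolds these are. Proposition~\ref{affine} below supplies the missing models. The triviality of $\TL$ is the Gromov-Lees condition for the existence of a Lagrangian immersion into $\C^{n-1}$. Under this condition and some further ones, Y. Eliashberg, S. Ganatra and O. Lazarev~\cite{EGL} embedded $\Lag$ in an exotic cotangent bundle of a sphere, whose symplectic structure depends on $\Lag$.

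\subsection{A classification degree by degree}

A manifold excluded by Theorem~\ref{main} can still be Lagrangian in some degrees, as $\R P^2$ is in a plane of $\C P^3$. We can say exactly which large degrees these are, in any codimension. From now on $1\leq r\leq n-1$ and $m=n-r$. A \emph{complete intersection of type $(r,d)$} is the zero locus in $\C P^n$ of an $r$-tuple of homogeneous polynomials of degree $d$ which vanishes transversally.

Let $\Lag$ be a closed $m$-manifold. We call $d$ \emph{admissible} for $\Lag$ if there is a complex line bundle $\xi\to\Lag$ such that $c_1(\xi)$ is a torsion class and
\begin{equation}\label{adm}
\TL\oplus(\xi^{\otimes d})^{\oplus r}\oplus\C\ \cong\ \xi^{\oplus(n+1)}.
\end{equation}
This depends only on $d$ modulo the order $t_\Lag$ of the torsion subgroup of $H^2(\Lag,\Z)$.

\begin{theorem}\label{degree}
Let $\Lag$ be a closed $m$-manifold and $Z$ a complete intersection of type $(r,d)$.
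\begin{enumerate}
\item If $d$ is not admissible, there is no Lagrangian immersion of $\Lag$ into $Z$.
\item If $d$ is admissible and larger than some $d_0(\Lag,n)$, then $Z$ contains at least $\lfloor(\sqrt d/\log d)^{n+r}\rfloor$ pairwise disjoint copies of $\Lag$, which are independent if $\Lag$ is orientable.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $r=1$ and $m\leq3$, condition~(\ref{adm}) reads $c_1(\TL)=(n+1-d)c_1(\xi)$, and the left side is $2$-torsion. So every closed surface is Lagrangian in the surfaces of $\C P^3$ of large odd degree, and every closed $3$-manifold is Lagrangian in the threefolds of $\C P^4$ of large even degree.
\item When $\TL$ is not trivial, the count in Theorem~\ref{degree} falls short of $d^n$, and we do not know the true order. For instance, a smooth surface of degree $d$ in $\C P^3$ contains no Lagrangian $\R P^2$ if $d$ is even, and at least $d^{2-o(1)}$ disjoint ones if $d$ is odd. We do not know whether it contains $cd^3$ of them.
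\end{enumerate}
\end{remark}

\subsection{Random sections of a holomorphic vector bundle}

We use the setting of~\cite{gayet}. An \emph{ample model} consists of a compact complex $n$-manifold $X$, a Hermitian holomorphic line bundle $L$ with curvature $-2i\pi\omega$ where $\omega$ is K\"ahler, a Hermitian holomorphic vector bundle $E$ of rank $r$, and a volume form. These data define an $L^2$ product on $H^0(X,E\otimes L^d)$. Under the measure $\Pp_d$, the real and imaginary parts of the coordinates of a section $s$ in an orthonormal basis are independent standard Gaussian variables. For large $d$, the section almost surely vanishes transversally. Its zero locus $Z(s)$ is equipped with the restrictions of $\omega$ and of the K\"ahler metric $g_\omega$. We put $\Vol(X)=\int_X\omega^n/n!$.

Fix a Riemannian metric $g$ on $\Lag$. For $\delta>0$ and $C\geq1$, consider the Lagrangian embeddings $\iota:\Lag\to Z(s)$ whose image lies in a ball of $X$ of radius $\delta$ and which satisfy
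$$C^{-1}\delta^2g\leq\iota^*g_\omega\leq C\delta^2g.$$
Let $N_{Lag}(\Lag,Z(s),\delta,C)$ be the maximal size of a family of such embeddings with pairwise disjoint images. If $\Lag$ is orientable, we also require the family to be independent.

\begin{theorem}\label{random}
Let $(\Lag,g)$ be a closed Riemannian $m$-manifold with $\TL$ trivial. There exist $c>0$ and $C,D\geq1$ with the following property. For every ample model of dimension $n$ and rank $r$, there is $d_0$ such that for all $d\geq d_0$ and $0<\ep\leq1$,
$$\Pp_d\Big[N_{Lag}\Big(\Lag,Z(s),\frac{\ep}{\sqrt d},C\Big)\geq\gamma\Big]\geq1-2e^{-\gamma},\qquad\text{where }\gamma=c\,\ep^Dd^n\Vol(X).$$
\end{theorem}

For comparison, \cite[Corollary 1.15]{gayet} treats the submanifolds of $\R^n$ with trivial normal bundle. It gives $e^{-c/\ep^D}d^n\Vol(X)$ copies, with probability at least $e^{-c/\ep^D}$. The next statement shows that our hypothesis is the exact range of validity of the general deterministic result~\cite[Theorem 1.16]{gayet}.

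\begin{corollary}\label{general}
For a closed $m$-manifold $\Lag$, the following are equivalent.
\begin{enumerate}
\item The bundle $\TL$ is trivial.
\item There is $c>0$ such that, in every ample model of dimension $n$ and rank $r$ and for all large $d$, the zero locus of every transversal section of $E\otimes L^d$ contains at least $cd^n\Vol(X)$ pairwise disjoint copies of $\Lag$.
\end{enumerate}
If these conditions hold and $\Lag$ is orientable, the copies can be chosen independent.
\end{corollary}

For random curves, Theorem~\ref{random} with $\Lag=S^1$ has the following consequence. In~\cite[Theorems 1.6 and 1.12]{gayet} the bound is $\ep/\sqrt d$ with positive probability. See~\cite{AG} for lower bounds on the systole.

\begin{corollary}\label{systole}
Let $r=n-1$. There is $\kappa>0$ such that, in every ample model, the curve $Z(s)$ contains a non-contractible loop of length at most $d^{-1/2-\kappa}$ with probability tending to $1$.
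\end{corollary}

\subsection{From isotropic to Lagrangian submanifolds}

All the existence statements above come from one construction in $\C P^n$. The Hermitian product $\langle\cdot,\cdot\rangle$ of $\C^{n+1}$ is linear in the first variable. We give $\C P^n$ the quotient metric of $\pi:\mathbb S^{2n+1}\to\C P^n$. For a unit vector $w$ above $x$, we identify $T_x\C P^n$ with the horizontal space $w^\perp$. The affine chart $\kappa_x:T_x\C P^n\to\C P^n$, $u\mapsto[w+u]$, does not depend on the choice of $w$.

Let $S\subset\C P^n$ be a closed isotropic submanifold of dimension $m$. The Hermitian orthogonal of $TS$ is a complex bundle $N$ of rank $r$, and $T\C P^n_{|S}=T_\C S\oplus N$. We write $N_w\subset w^\perp$ for its fibre at $[w]$.

\begin{definition}
\begin{itemize}
\item $S$ is \emph{$\rho$-flat} if the following holds for every $x\in S$. In the product of the open balls of radius $\rho$ of $T_xS$ and of its Euclidean orthogonal, $\kappa_x^{-1}(S)$ is the graph of a map $h$, defined on the first ball, with $|d^2h|\leq1/\rho$.
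\item A \emph{$d$-frame} of $S$ is a unitary basis $\nu(w)=(\nu_1(w),\dots,\nu_r(w))$ of $N_w$, depending smoothly on $w\in\pi^{-1}(S)$, such that $\nu(\lambda w)=\lambda^{1-d}\nu(w)$ for $|\lambda|=1$. In other words, it is a unitary trivialization of $N\otimes\mathcal O(-d)$. We denote by $\|\nabla\nu\|$ the supremum of its derivatives along the horizontal unit vectors tangent to $\pi^{-1}(S)$.
\end{itemize}
\end{definition}

Flatness bounds the curvature of $S$ and keeps its different sheets apart. A $\rho$-flat submanifold is $\rho'$-flat for every $\rho'<\rho$.

\begin{theorem}\label{key}
There is $R=R(n)$ with the following property. Let $R/\sqrt d\leq\rho\leq1$, and let $S\subset\C P^n$ be a closed $\rho$-flat isotropic $m$-submanifold which has a $d$-frame with $\|\nabla\nu\|\leq1/\rho$. Then there exist a complete intersection $Z$ of type $(r,d)$ and a Lagrangian submanifold $\Lambda\subset Z$, diffeomorphic to $S$ and contained in the closed $2/\sqrt d$-neighbourhood of $S$.

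Moreover, for every orientation of $\Lambda$, there is a holomorphic $m$-form on $Z$ whose real part has a positive integral on each component of $\Lambda$.
\end{theorem}

The last assertion makes the components independent. Indeed, given a linear relation between their classes, orient them so that all coefficients are non-negative, and integrate the form.

\subsection{Ideas of the proofs}

\begin{itemize}
\item A Lagrangian submanifold of $Z$ is an isotropic submanifold of $\C P^n$ of subcritical dimension. Such submanifolds obey Gromov's $h$-principle, and~(\ref{adm}) is the formal condition for finding one with a $d$-frame. So we build the submanifold first and the hypersurface afterwards.
\item The equations of $Z$ are obtained by integrating along $S$ a normal derivative of the kernel $\langle z,w\rangle^d$. Sections concentrated along a submanifold were studied by D. Borthwick, T. Paul and A. Uribe~\cite{BPU}. D. Auroux, D. Gayet and J.-P. Mohsen~\cite{AGM} used such sections to make a hypersurface \emph{avoid} an isotropic submanifold. The normal derivative makes $Z$ follow it instead. We analyse the result through rescaled limits, as in~\cite{mohsen}.
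\item The manifold $Z$ then contains a $C^1$-small perturbation of $S$, which is isotropic for a form taming the complex structure. Moser's argument applies to such a form whatever the geometry of $Z$. We therefore do not need the quantitative version~\cite[Theorem 3.4]{gayet}.
\item The count in Theorem~\ref{degree} comes from an isotropic version of the thick embeddings of M. Gromov and L. Guth~\cite[Theorem 2.1]{GG}.
\item Theorem~\ref{random} follows the local-to-global scheme of~\cite{NS,GW,gayet}. We make some Taylor coefficients small, instead of making a barrier large, and this gives the polynomial dependence on $\ep$. The use of Gaussian concentration in such problems is due to F. Nazarov and M. Sodin~\cite{NS}.
\end{itemize}

\paragraph{Organization of the paper.}
Section~\ref{direct} derives the other results from Theorems~\ref{random} and~\ref{key}, using the deformation statements of Section~\ref{deform}. Theorem~\ref{key} is proved in Section~\ref{construction}. Theorem~\ref{random} is deduced in Section~\ref{proba} from Proposition~\ref{affine} and Lemma~\ref{stable}.

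\section{Direct proofs}\label{direct}

We use two standard facts.
\begin{itemize}
\item Stably isomorphic complex vector bundles of rank $k$ on a manifold of dimension at most $2k$ are isomorphic.
\item In a given ample model and a given degree, the zero loci of transversal sections are symplectomorphic. These sections form a connected set, so the theorems of Ehresmann and Moser apply; see~\cite[Proposition 4.2]{gayet}.
\end{itemize}

\subsection{The topological obstruction}

\begin{proof}[Proof of Theorem~\ref{degree}, assertion 1]
Let $\iota:\Lag\to Z$ be a Lagrangian immersion and put $\xi=\iota^*\mathcal O(1)$. The class $c_1(\xi)$ is torsion because $\iota^*\omega_{FS}=0$. As smooth complex bundles, we have $\iota^*TZ\cong\TL$, $TZ\oplus\mathcal O(d)^{\oplus r}\cong T\C P^n_{|Z}$ and $T\C P^n\oplus\C\cong\mathcal O(1)^{\oplus(n+1)}$. This gives~(\ref{adm}).
\end{proof}

\begin{proof}[Proof of the implication $3\Rightarrow1$ in Theorem~\ref{main}]
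Every large $d$ is admissible, and~(\ref{adm}) gives $c_1(\TL)=(n+1-d)c_1(\xi)$, where $\xi$ may depend on $d$. A degree $d\equiv n+1$ modulo $t_\Lag$ shows that $c_1(\TL)=0$. For a degree $d\equiv n$ modulo $t_\Lag$, we then get $c_1(\xi)=0$. For this degree $\xi$ is trivial, so that $\TL$ is stably trivial, hence trivial.
\end{proof}

\subsection{From formal to isotropic}

We need the $h$-principle for subcritical isotropic embeddings, see~\cite[\S3.4.2]{gromov} and~\cite[Theorem 12.4.1]{EM}.

\begin{theorem}[Gromov]\label{hp}
Let $(W,\omega)$ be a symplectic $2n$-manifold and $\Lag$ a closed manifold of dimension $m<n$. Let $f:\Lag\to W$ be a map with $f^*[\omega]=0$, and $F:T\Lag\to f^*TW$ an injective bundle map with isotropic image. Then $(f,F)$ is homotopic, through such pairs, to $(\iota,d\iota)$ for an isotropic embedding $\iota$.
\end{theorem}

The usual statement starts from an embedding $f$ whose differential is homotopic to $F$ among injective bundle maps. This is automatic by general position, since $2m\leq2n-2$.

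\begin{lemma}\label{isotropic}
Let $d_1$ be admissible for $\Lag$. There exist an isotropic submanifold $M\subset\C P^n$ diffeomorphic to $\Lag$ and a constant $C$ such that, for every $d\equiv d_1$ modulo $t_\Lag$, $M$ has a $d$-frame with $\|\nabla\nu\|\leq C$. If $\TL$ is trivial, $M$ can be chosen in an affine chart.
\end{lemma}

\begin{proof}
Let $\xi$ satisfy~(\ref{adm}) for $d_1$. Since $m<2n$, there is a map $f:\Lag\to\C P^n$ with $f^*\mathcal O(1)\cong\xi$, and then $f^*[\omega_{FS}]=0$. Cancelling $\C$ in~(\ref{adm}) gives an isomorphism
$$\TL\oplus(\xi^{\otimes d_1})^{\oplus r}\cong f^*T\C P^n,$$
which we may take unitary. Apply Theorem~\ref{hp} to its restriction to $T\Lag$. We get an isotropic submanifold $M$ with $\mathcal O(1)_{|M}\cong\xi$ and $N\cong\mathcal O(d_1)^{\oplus r}_{|M}$. So $M$ has a $d_1$-frame $\nu^1$. If $\TL$ is trivial, take $\xi$ trivial, $f$ constant and $W=(\C^n,\omega_{FS})$.

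The uniform bound is obtained as in~\cite{AGM}. For $d\equiv d_1$, the bundle $\mathcal O(d_1-d)_{|M}$ is topologically trivial, and it is flat because $M$ is isotropic. In a unitary trivialization its connection form is $i\alpha$, with $\alpha$ closed. A change of trivialization adds to $\alpha$ an arbitrary closed form with periods in $2\pi\Z$. Since $H^1(M,\R)/2\pi H^1(M,\Z)$ is compact, we can arrange that $|\alpha|$ is bounded independently of $d$. This gives a unit section $\tau_d$ with bounded covariant derivative, and $\tau_d\nu^1$ is the required frame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}, assertion 2]
It suffices to treat one admissible class modulo $t_\Lag$. Take $M$ from Lemma~\ref{isotropic}, and apply Proposition~\ref{packing} below with $\rho=\log d/\sqrt d$. As $2n-m=n+r$, we get a disjoint union $S$ of $\lfloor(\sqrt d/\log d)^{n+r}\rfloor$ isotropic submanifolds diffeomorphic to $\Lag$. It is $\rho'$-flat and has a $d$-frame with $\|\nabla\nu\|\leq1/\rho'$, where $\rho'\sqrt d\geq c\sqrt{\log d}$. For large $d$, Theorem~\ref{key} gives the conclusion for one complete intersection of type $(r,d)$, hence for all of them.
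\end{proof}

\subsection{From projective to affine}

Let $\Bb$ be the open unit ball of $\C^n$ and $\omega_0$ the standard symplectic form.

\begin{proposition}\label{affine}
Let $\Lag$ be a closed $m$-manifold with $\TL$ trivial. There exist a polynomial map $p:\C^n\to\C^r$ vanishing transversally and a copy $\Lambda\subset\Bb$ of $\Lag$ in $(Z(p),\omega_0)$. If $\Lag$ is orientable and $\Lambda_1,\dots,\Lambda_l$ are the oriented components of $\Lambda$, there are moreover closed $m$-forms $\alpha_1,\dots,\alpha_l$ on $Z(p)$, with compact support in $\Bb$, such that $\int_{\Lambda_j}\alpha_i=\delta_{ij}$.
\end{proposition}

\begin{proof}
Take $M\subset\C^n$ from Lemma~\ref{isotropic}. It is $\rho$-flat for small $\rho$, so Theorem~\ref{key} applies for some large $d$. We get $Z$ and a copy $\Lambda'$ of $\Lag$ in $(Z,\omega_{FS})$ which avoids the hyperplane at infinity $H$. After a small unitary change of coordinates, $H$ is transverse to $Z$. Write $Z\setminus H=Z(p)$.

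A holomorphic $m$-form on $Z$ vanishes on $Z\cap H$, which has complex dimension $m-1$. Its class therefore comes from $H^m(Z,Z\cap H)=H^m_c(Z(p))$. By the last assertion of Theorem~\ref{key}, no non-trivial combination of the components of $\Lambda'$ is annihilated by $H^m_c(Z(p),\R)$. This gives the forms $\alpha_i$ for $\Lambda'$.

It remains to replace $\omega_{FS}$ by $\omega_0$. These forms have potentials $\log(1+|z|^2)$ and $|z|^2$. For large $A$, a regularized maximum $\varphi$ of $A+\log(1+|z|^2)$ and $|z|^2$ is strictly plurisubharmonic. It equals the first function near $\Lambda'$ and the second one outside a compact set. So $dd^c\varphi$ is a K\"ahler form which vanishes on $\Lambda'$ and differs from $\omega_0$ by the differential of a compactly supported form. By Lemma~\ref{taming} below, $\Lambda'$ is isotopic in $Z(p)$ to a Lagrangian submanifold $\Lambda$ for $\omega_0$. Finally, a homothety brings $\Lambda$ and the supports into $\Bb$.
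\end{proof}

\subsection{From probabilistic to deterministic}

\begin{proof}[Proof of Corollary~\ref{general}]
Assume 1. For $\ep=1$ and large $d$, the probability in Theorem~\ref{random} is positive. So one transversal zero locus contains the required family, and then all of them do.

Assume 2. Take for $X$ an abelian variety, for $E$ the trivial bundle and for $d$ a large multiple of $t_\Lag$. On a Lagrangian submanifold $\Lag\subset Z(s)$ the class $c_1(L)$ is torsion, so that $L^d_{|\Lag}$ is trivial. Since $TX$ is trivial, $\TL\oplus\C^r$ is trivial, and so is $\TL$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
The implication $1\Rightarrow2$ and the last assertion are Corollary~\ref{general} for $X=\C P^n$, $L=\mathcal O(1)$ and $E$ trivial of rank $1$. The implication $2\Rightarrow3$ is clear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{systole}]
Apply Theorem~\ref{random} to $\Lag=S^1$ with $\ep=d^{-n/(2D)}$. Then $\gamma\to\infty$, and the loops obtained have non-zero homology classes and lengths $O(\ep/\sqrt d)$. Any $\kappa<n/(2D)$ is suitable.
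\end{proof}

\section{Deformations}\label{deform}

\subsection{Two applications of Moser's argument}

\begin{lemma}\label{taming}
Let $(Y,J,\omega)$ be a K\"ahler manifold and $Z\subset Y$ a properly embedded complex submanifold. Let $\beta$ be a $1$-form supported in a compact set $K$, such that $\omega'=\omega+d\beta$ satisfies $\omega'(v,Jv)>0$ for all $v\neq0$. Then every Lagrangian submanifold of $(Z,\omega')$ is sent to a Lagrangian submanifold of $(Z,\omega)$ by an isotopy of $Z$ supported in $K$.
\end{lemma}

\begin{proof}
The forms $\omega_t=\omega+t\,d\beta$, $t\in[0,1]$, are positive on complex lines, hence non-degenerate on $Z$. The vector field $X_t$ on $Z$ defined by $i_{X_t}\omega_t=-\beta$ is supported in $K$. Its flow satisfies $\Phi_t^*\omega_t=\omega$, and $(\Phi_t^{-1})_t$ is the required isotopy.
\end{proof}

Let $p$, $\Lambda$ and $\alpha_i$ be as in Proposition~\ref{affine}. Fix a relatively compact open subset $U$ of $Z(p)\cap\Bb$ containing $\Lambda$ and the supports of the $\alpha_i$.

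\begin{lemma}\label{stable}
There exist $\eta>0$ and a $C^\infty$ neighbourhood $\mathcal V$ of $\omega_0$ among the closed $2$-forms on $2\Bb$ with the following property. Let $\omega\in\mathcal V$, and let $f:2\Bb\to\C^r$ be holomorphic with $\sup_{2\Bb}|f-p|<\eta$. Then there exist
\begin{itemize}
\item a diffeomorphism $j$ from $U$ onto an open subset of the regular part of $Z(f)\cap\Bb$;
\item an embedding $\iota:\Lambda\to j(U)$, isotopic to $j_{|\Lambda}$ in $j(U)$, such that $\iota^*\omega=0$ and $\frac12|v|\leq|d\iota(v)|\leq2|v|$ for all $v\in T\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to prove the conclusion for large $k$, given sequences $f_k\to p$ and $\omega_k\to\omega_0$. By the Cauchy estimates and the implicit function theorem, there are maps $j_k:U\to Z(f_k)$ as in the first item, which converge in $C^\infty$ to the inclusion $j_\infty$. By the Poincar\'e lemma, $\omega_k=d\lambda_k$ and $\omega_0=d\lambda_0$ with $\lambda_k\to\lambda_0$ in $C^\infty_{loc}$.

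Let $\chi$ have compact support in $U$ and equal $1$ near $\Lambda$. The forms $\beta_k=\chi\,(j_k^*\lambda_k-j_\infty^*\lambda_0)$ tend to $0$ in $C^\infty$. Moser's flow for the path $\omega_0+t\,d\beta_k$ gives diffeomorphisms $\Phi_k$ of $U$, isotopic to the identity and converging to it in $C^1$, with $\Phi_k^*(\omega_0+d\beta_k)=\omega_0$. For large $k$ we have $\chi=1$ near $\Phi_k(\Lambda)$, so that $\omega_0+d\beta_k=j_k^*\omega_k$ there. Take $\iota=j_k\circ\Phi_{k|\Lambda}$.
\end{proof}

\subsection{Packing isotropic submanifolds}

The next proposition is used only for the count in Theorem~\ref{degree}. Its proof adapts the general position argument at two scales of~\cite[\S2.1]{GG} to Hamiltonian perturbations.

\begin{proposition}\label{packing}
Let $M\subset\C P^n$ be a closed isotropic submanifold of dimension $m<n$. There is $c>0$ such that the following holds for all small $\rho>0$, with $\rho'=c\rho|\log\rho|^{-1/2}$. There is a $\rho'$-flat isotropic submanifold $S$ which is the disjoint union of $\lfloor\rho^{m-2n}\rfloor$ submanifolds diffeomorphic to $M$. Moreover, if $M$ has a $d$-frame with $\|\nabla\nu\|\leq1/\rho$, then $S$ has a $d$-frame with $\|\nabla\nu\|\leq1/\rho'$.
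\end{proposition}

\begin{proof}
Constants depend only on $M$ and $n$. Put $\mathcal N=\lfloor\rho^{m-2n}\rfloor$. Let $\{x_i\}$ be a maximal $\rho$-separated subset of $\C P^n$. It has at most $C\rho^{-2n}$ points, and the balls $B(x_i,\rho)$ cover $\C P^n$.

\emph{Translates with small overlap.} Choose $g_1,\dots,g_{\mathcal N}\in U(n+1)$ independently for the Haar measure, and put $M_a=g_aM$. The probability that $M_a$ meets $B(x_i,3\rho)$ is the normalized volume of the $3\rho$-neighbourhood of $M$, hence at most $C\rho^{2n-m}$. So the number $K_i$ of those $M_a$ which meet this ball satisfies $\E\,e^{K_i}\leq C$. By Markov's inequality and a union bound, for small $\rho$ we can fix the $g_a$ so that
$$K_i\leq K:=(2n+1)|\log\rho|\quad\text{for all }i.$$

\emph{Hamiltonian perturbations.} Near each $x_i$ take Darboux coordinates $y=(y_1,\dots,y_{2n})$, centred and isometric at $x_i$, all obtained from one chart by unitary maps. Let $\chi$ be a cut-off function equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and put $h_{i,k}=\rho\,y_k\,\chi(|y|/\rho)$. For $\tau=(\tau_{i,k})$ with entries in $[-\theta,\theta]$, let $\phi^s_\tau$ be the Hamiltonian flow of $H_\tau=\sum\tau_{i,k}h_{i,k}$, and let $\phi_\tau=\phi_\tau^1$. The supports of the $h_{i,k}$ have bounded overlap. So in local charts, for $0\leq s\leq1$,
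\begin{equation}\label{flow}
|\phi^s_\tau-\mathrm{Id}|\leq C\theta\rho,\qquad|d\phi^s_\tau-\mathrm{Id}|\leq C\theta,\qquad|d^2\phi^s_\tau|\leq C\theta/\rho.
\end{equation}
For $x\in B(x_i,\rho)$ we have
$$\partial_{\tau_{i,k}}\phi_\tau(x)=\int_0^1d\phi_\tau^{1-s}\,X_{h_{i,k}}(\phi^s_\tau(x))\,ds.$$
For small $\theta$, the fields $X_{h_{i,k}}/\rho$ form a constant orthonormal basis along this trajectory, in the coordinates $y$. We now fix $\theta$ small. Then the map $(\tau_{i,k})_k\mapsto\phi_\tau(x)$ is injective, with Jacobian at least $\rho^{2n}/2$. Hence, if $\tau$ is uniformly distributed, the law of $\phi_\tau(x)$ has a density at most $C\rho^{-2n}$.

\emph{Separation.} Take $\tau^1,\dots,\tau^{\mathcal N}$ independent and uniform, put $\phi_a=\phi_{\tau^a}$, and let $0<\delta<1$. Suppose that $a\neq b$, that $M_a$ meets $B(x_i,\rho)$ and that $M_b$ meets $B(x_i,3\rho)$. Let $B_{a,b,i}$ be the event that
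$$\phi_a\big(M_a\cap B(x_i,\rho)\big)\quad\text{and}\quad\phi_b\big(M_b\cap B(x_i,3\rho)\big)$$
are at distance less than $\delta\rho$. Cover each of the two pieces by $C\delta^{-m}$ balls of radius $\delta\rho$ centred on it. If the event occurs, the images of some pair of centres are at distance at most $5\delta\rho$. By the density bound, its probability is at most $C\delta^{-2m}\delta^{2n}\leq C\delta^2$.

The event $B_{a,b,i}$ depends only on the variables $\tau^a_{j,k}$ and $\tau^b_{j,k}$ with $x_j\in B(x_i,8\rho)$. It thus shares a variable with at most $CK$ other events. The Lov\'asz local lemma~\cite[Corollary 5.1.2]{AS} states that events of probability at most $P$, each independent of the family of all but $\Delta$ others, can be avoided simultaneously if $eP(\Delta+1)\leq1$. It applies for $\delta=c_1K^{-1/2}$ with $c_1$ small. We fix $\tau^1,\dots,\tau^{\mathcal N}$ such that no event occurs.

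By~(\ref{flow}), the isotropic submanifolds $S_a=\phi_a(M_a)$ are then at mutual distance at least $\delta\rho$, and each of them is $c_2\rho$-flat for some $c_2>0$. So their union $S$ is $\rho'$-flat if $c$ is small.

\emph{Frames.} A $d$-frame of $M$ gives a $d$-frame $\nu$ of $M_a$ with the same bound. The flow of $H_{\tau^a}$ lifts to a flow on $\mathbb S^{2n+1}$ which commutes with the circle action and preserves the horizontal distribution. Its generator is the horizontal lift of the Hamiltonian field plus a fixed multiple of $H_{\tau^a}\,iw$. So its time one map $\tilde\phi_a$ also satisfies~(\ref{flow}).

Project $\nu(w)$ orthogonally to the fibre at $\tilde\phi_a(w)$ of the bundle $N$ of $S_a$, and apply the Gram-Schmidt process. The two fibres are $C\theta$-close, and the projector has derivative at most $C/\rho$. Since $\tilde\phi_a$ is equivariant and preserves horizontality, we obtain a $d$-frame of $S_a$ with $\|\nabla\nu\|\leq C/\rho\leq1/\rho'$.
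\end{proof}

\section{Proof of the main construction}\label{construction}

We prove Theorem~\ref{key}. Arguing by contradiction, it is enough to consider a sequence of data $(d,\rho,S,\nu)$ with $\rho\leq1$ and $\rho\sqrt d\to\infty$, and to prove the conclusion far enough in the sequence. For the last assertion we also fix an arbitrary orientation of each $S$; the construction of $Z$ and $\Lambda$ will not use it. We omit the index of the sequence, and all limits are taken along it.

\subsection{Rescaled charts}

For each term, choose any $w\in\pi^{-1}(S)$ and an orthonormal basis $e_1,\dots,e_m$ of $T_{[w]}S\subset w^\perp$, positive if $S$ is oriented. Put $e_{m+k}=\nu_k(w)$. Since $S$ is isotropic, $(w,e_1,\dots,e_n)$ is a unitary basis of $\C^{n+1}$. We identify $w^\perp$ with $\C^n$ through this basis, and put
$$z(u)=w+u/\sqrt d,\qquad u\in\C^n.$$
We call $u\mapsto[z(u)]$ a \emph{rescaled chart}. The points $w$ are arbitrary, so a convergence which holds in every sequence of rescaled charts holds uniformly along $S$.

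By flatness, on balls whose radii tend to infinity, $S$ is a graph $u(t)=t+h(t)$, $t\in\R^m$, with $h\to0$ in $C^2_{loc}$. Let $\sigma(t)=z(u(t))/|z(u(t))|\in\pi^{-1}(S)$.

\begin{lemma}\label{frame}
We have $\nu_k(\sigma(t))-e_{m+k}\to0$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
The horizontal part of $\partial_{t_j}\sigma$ is $O(1/\sqrt d)$. It contributes $O(1/(\rho\sqrt d))=o(1)$ to the derivative of $\nu_k\circ\sigma$. The vertical part is
$$\frac{\operatorname{Im}\langle\partial_{t_j}u,u\rangle}{d+|u|^2}\;i\sigma.$$
It is $o(1/d)$, because $u(t)\to t$ in $C^1_{loc}$ and $t$ is real. The derivative of $\nu_k$ in the direction $i\sigma$ has norm $d-1$, so this part also contributes $o(1)$. Since $\sigma(0)=w$, the lemma follows.
\end{proof}

\subsection{Polynomials concentrated along an isotropic submanifold}

For $1\leq k\leq r$, define
\begin{equation}\label{P}
P_k(z)=\frac{d^{(m+1)/2}}{(2\pi)^{m/2}}\int_S\langle z,y\rangle^{d-1}\langle z,\nu_k(y)\rangle\,d\vol([y]).
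\end{equation}
The integrand does not depend on the unit vector $y$ above $[y]$, because $\nu$ is a $d$-frame. So $P_k$ is a homogeneous polynomial of degree $d$.

If $S$ is oriented, let $\Delta(y)$ be the determinant of the unitary basis attached to $y\in\pi^{-1}(S)$ as above, and put $\ell=rd-n-1$. Then $|\Delta|=1$ and $\Delta(\lambda y)=\lambda^{-\ell}\Delta(y)$. Hence
$$Q(z)=\Big(\frac{rd}{2\pi}\Big)^{m/2}\int_S\langle z,y\rangle^{\ell}\,\overline{\Delta(y)}\,d\vol([y])$$
is a well defined homogeneous polynomial of degree $\ell$.

\begin{lemma}\label{limit}
Let $q(u)=\frac12(u_1^2+\dots+u_m^2)$. In every sequence of rescaled charts,
$$P_k(z(u))\to e^{q(u)}u_{m+k}\qquad\text{and}\qquad\Delta(w)\,Q(z(u))\to e^{rq(u)},$$
locally uniformly on $\C^n$, together with all derivatives.
\end{lemma}

\begin{proof}
The functions are holomorphic, so we may ignore the derivatives. Let $u$ stay in a bounded set and write $z=z(u)$.

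We first bound the tails of the integrals. Let $\vartheta=s/\sqrt d$ be the distance from $[y]$ to $[z]$. Then $|\langle z,y\rangle|=|z|\cos\vartheta$, and $|\langle z,\nu_k(y)\rangle|\leq|z|\sin\vartheta$ because $\nu_k(y)\perp y$. Since $\cos\vartheta\leq e^{-\vartheta^2/2}$ and $|z|^d\leq e^{|u|^2/2}$, for large $d$ we get
$$\sqrt d\,\big|\langle z,y\rangle^{d-1}\langle z,\nu_k(y)\rangle\big|\leq Cse^{-s^2/4},\qquad|\langle z,y\rangle|^\ell\leq Ce^{-s^2/4}.$$
By flatness, the measure $d^{m/2}\vol_S$ gives bounded mass to each ball of radius $1/\sqrt d$. It therefore gives mass at most $C(1+s)^{2n}$ to a ball of radius $s/\sqrt d$. So the contribution of the region $s\geq s_0$ to $P_k$ and to $Q$ tends to $0$ as $s_0\to\infty$, uniformly along the sequence.

On the remaining region we take $y=\sigma(t)$ with $t$ bounded, and $d^{m/2}\vol_S$ converges to the Lebesgue measure $dt$. We have
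$$\langle z,\sigma(t)\rangle=\frac{1+\langle u,u(t)\rangle/d}{\sqrt{1+|u(t)|^2/d}},\qquad\text{so that}\qquad\langle z,\sigma(t)\rangle^{d-1}\to e^{\langle u,t\rangle-|t|^2/2}.$$
Since $\nu_k(\sigma(t))$ is orthogonal to $z(u(t))$, Lemma~\ref{frame} gives
$$\sqrt d\,\langle z,\nu_k(\sigma(t))\rangle=\langle u-u(t),\nu_k(\sigma(t))\rangle\to\langle u-t,e_{m+k}\rangle=u_{m+k}.$$
In the same way $\langle z,\sigma(t)\rangle^\ell\to e^{r(\langle u,t\rangle-|t|^2/2)}$. Moreover $\Delta(\sigma(t))/\Delta(w)\to1$, by Lemma~\ref{frame} and the convergence of the tangent planes. We conclude with the formula
$$\int_{\R^m}e^{a(\langle u,t\rangle-|t|^2/2)}dt=(2\pi/a)^{m/2}e^{aq(u)},$$
used for $a=1$ and $a=r$.
\end{proof}

By Bertini's theorem, we can change $P=(P_1,\dots,P_r)$ by at most $1/d$ on the unit sphere so that it vanishes transversally. This changes $P(z(u))$ by at most $e^{|u|^2/2}/d$, so Lemma~\ref{limit} still holds. From now on $P$ denotes the perturbed tuple, and $Z=Z(P)$.

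\subsection{The Lagrangian submanifold}

For $x\in S$ and $a\in T_x\C P^n$ orthogonal to $T_xS$ for the Riemannian metric, with $|a|\leq3$, put $\mathcal E(x,a)=\kappa_x(a/\sqrt d)$. In a rescaled chart, parametrize $S$ by $t$, and trivialize its normal bundle by orthogonal projection to $i\R^m\times\C^r$. Since $h\to0$ in $C^2_{loc}$, the subbundle $N$ converges in $C^1_{loc}$ to $\{0\}\times\C^r$, and $\mathcal E$ converges in $C^1_{loc}$ to $(t,a)\mapsto t+a$. Two normal vectors with the same image have base points at distance at most $6/\sqrt d$, so they can be compared in one chart. Hence $\mathcal E$ is eventually an embedding.

By Lemma~\ref{limit}, the map $a\mapsto P(w+a/\sqrt d)$ on $N_w$ converges, with its derivatives, to the identity of $\C^r$. So eventually, for every $x\in S$, there is exactly one $v(x)\in N_x$ with $|v(x)|\leq1$ and $\mathcal E(x,v(x))\in Z$. This zero is non-degenerate, so $v$ is a smooth section of $N$. In a rescaled chart, the equation which defines $v$ converges in $C^1_{loc}$ to the equation $e^{|t|^2/2}a=0$, where $a\in\C^r$. By the implicit function theorem,
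\begin{equation}\label{v}
v\to0\quad\text{in }C^1_{loc}\text{ in every sequence of rescaled charts.}
\end{equation}
Let $S'=\{\mathcal E(x,v(x)),\ x\in S\}$. It is a submanifold of $Z$ diffeomorphic to $S$.

Let $\chi$ be a cut-off function equal to $1$ near $0$ and to $0$ on $[3/2,\infty)$. For $0\leq\tau\leq1$, put
$$\psi_\tau\big(\mathcal E(x,a)\big)=\mathcal E\big(x,a+\tau\chi(|a|)v(x)\big),$$
and extend $\psi_\tau$ by the identity. By~(\ref{v}) this is eventually an isotopy of $\C P^n$, supported in the tube $\mathcal T=\mathcal E(\{|a|\leq2\})$. Moreover $\psi_1(S)=S'$, and $\psi_1$ converges to the identity in $C^1_{loc}$ in every sequence of rescaled charts.

The form $\omega'=(\psi_1^{-1})^*\omega_{FS}$ vanishes on $S'$. The difference $\omega'-\omega_{FS}$ tends to $0$ uniformly for the Fubini-Study metric, so $\omega'$ is eventually positive on complex lines. By Cartan's formula, $\omega'-\omega_{FS}=d\beta$ with $\beta$ supported in $\mathcal T$. Lemma~\ref{taming} now gives a Lagrangian submanifold $\Lambda$ of $(Z,\omega_{FS})$, which is isotopic to $S'$ in $Z$ and contained in $\mathcal T$. This proves the first assertion of Theorem~\ref{key}.

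\subsection{The holomorphic form}

Assume that $S$ is oriented. Let $\Theta$ be the $n$-form on $\C^{n+1}$ given by $\Theta_z(v_1,\dots,v_n)=\det(z,v_1,\dots,v_n)$. Since $\ell+n+1=rd$, the residue of $Q\Theta/(P_1\cdots P_r)$ is a holomorphic $m$-form $\Omega$ on $Z$. In any affine chart it is characterized by
$$\Omega\wedge dP_1\wedge\dots\wedge dP_r=Q\,\Theta.$$
In the rescaled chart at $w$, we have $\Theta=\Delta(w)\,d^{-n/2}du_1\wedge\dots\wedge du_n$. Consider the point of $S'$ which corresponds to $[w]$. By~(\ref{v}) it tends to $u=0$, and the oriented tangent plane of $S'$ at this point tends to $\R^m$. By Lemma~\ref{limit}, at this point $dP_k\to du_{m+k}$ and $\Delta(w)Q\to1$. So the value of $d^{n/2}\Omega$ on a positive basis of this plane, orthonormal in the coordinates $u$, tends to $1$.

As $w$ is arbitrary, $\operatorname{Re}\Omega$ is eventually a positive volume form on the whole of $S'$. It is closed and $\Lambda$ is isotopic to $S'$, so its integral on each component of $\Lambda$ is positive. This ends the proof of Theorem~\ref{key}.\qed

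\section{Proof of the probabilistic theorem}\label{proba}

We prove Theorem~\ref{random}. Fix $p$, $\Lambda$, $\alpha_i$ as in Proposition~\ref{affine} and $\eta$, $\mathcal V$ as in Lemma~\ref{stable}. Let $k=\deg p$. The constants below depend only on these data and on $g$. The degree is larger than some $d_0$, which depends on the model but not on $\ep$.

\subsection{The local estimate}

Multiplying the metric of $E$ by a positive function, we may assume that the volume form of the model is $\omega^n/n!$. At each $x\in X$ choose, with uniform bounds,
\begin{itemize}
\item holomorphic coordinates $z$ centred at $x$, with $\omega=\omega_0$ at $x$;
\item a local holomorphic frame $e$ of $L$ with $|e|^2=\exp(-\pi|z|^2+O(|z|^3))$;
\item a local holomorphic frame of $E$ which is unitary at $x$.
\end{itemize}
In these frames a section $s$ becomes a map $F$ with values in $\C^r$. We put
$$f_x(z)=d^{-n/2}F(z/\sqrt d),\qquad z\in5\Bb.$$

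For an orthonormal basis $(s_i)$ of $H^0(X,E\otimes L^d)$, the endomorphism $\sum_is_i\otimes s_i^*$ of $E$ equals $d^n(\mathrm{Id}+O(1/d))$, uniformly on $X$~\cite[Theorem 4.1.1]{MM}. Hence $\E[f_x(z)f_x(z)^*]\to2e^{\pi|z|^2}\mathrm{Id}$. The covariance $\E[f_x(z)f_x(z')^*]$ is holomorphic in $(z,\bar z')$, and it is bounded by the Cauchy-Schwarz inequality. Such a function is determined by its values on the diagonal. So Montel's theorem gives
\begin{equation}\label{cov}
\E[f_x(z)f_x(z')^*]\to2e^{\pi\langle z,z'\rangle}\mathrm{Id}\quad\text{on }4\Bb\times4\Bb,\text{ uniformly in }x.
\end{equation}
Let $J(f)\in\C^b$ be the vector of the Taylor coefficients of $f$ at $0$ of order at most $k$, where $b=r\binom{n+k}{n}$.

\begin{lemma}\label{local}
There exist $c_0>0$ and $0<t_0\leq1/4$ such that for all $d\geq d_0$, $x\in X$ and $0<t\leq t_0$,
$$\Pp_d\Big[\sup_{z\in2\Bb}|t^{-k}f_x(tz)-p(z)|\leq\eta/2\Big]\geq c_0t^{2kb}.$$
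\end{lemma}

\begin{proof}
By~(\ref{cov}), the covariance of the Gaussian vector $J=J(f_x)$ converges to a positive definite matrix. Write $f_x=A(J)+f^\perp$, where $A$ is linear and $f^\perp$ is independent of $J$. By~(\ref{cov}) and the mean value inequality, $\sup_{3\Bb}|A(J)|\leq C|J|$ and $\E\sup_{3\Bb}|f^\perp|^2\leq C$. Fix $K$ such that $\sup_{3\Bb}|f^\perp|\leq K$ with probability at least $1/2$.

The polynomial $p_t=t^kp(\cdot/t)$ has bounded coefficients for $t\leq1$. For $0<\eta'\leq1$, the event
$$|J-J(p_t)|\leq\eta't^k\quad\text{and}\quad\sup_{3\Bb}|f^\perp|\leq K$$
therefore has probability at least $c(\eta't^k)^{2b}$. On this event $\sup_{3\Bb}|f_x|\leq K'$, with $K'$ independent of $t$ and $\eta'$. By Taylor's formula and the Cauchy estimates, for $|z|\leq2$ and $t\leq1/4$,
$$|t^{-k}f_x(tz)-p(z)|\leq C\eta'+CK't.$$
It remains to choose $\eta'$ and $t_0$ small.
\end{proof}

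\subsection{From local to global}

Let $t=t_0\ep$ and $D=2k(b+1)$. Let $\Gamma$ be a maximal $10/\sqrt d$-separated subset of $X$. For large $d$ we have $|\Gamma|\geq c_nd^n\Vol(X)$, and the coordinate balls of radius $2/\sqrt d$ centred on $\Gamma$ are disjoint. Define
$$\varphi_x(s)=\max\Big(0,\ \eta t^k-\sup_{z\in2\Bb}|f_x(tz)-t^kp(z)|\Big),\qquad\Psi(s)=\Big(\sum_{x\in\Gamma}\varphi_x(s)^2\Big)^{1/2}.$$
By Lemma~\ref{local}, there is $c_1>0$ such that
$$\E\,\Psi^2\geq\mu:=c_1\ep^Dd^n\Vol(X).$$

The function $\varphi_x$ is $1$-Lipschitz for the seminorm $\sup_\Bb|f_x|$. By the mean value inequality, $\sup_\Bb|f_x|^2$ is at most a constant times the integral of $|s|^2$ on the coordinate ball of radius $2/\sqrt d$. Summing over $\Gamma$, we see that $\Psi$ is $C_1$-Lipschitz for the $L^2$ norm, with $C_1$ independent of $d$ and $\ep$. The Gaussian Poincar\'e and concentration inequalities~\cite[Theorems 3.20 and 5.6]{BLM} give
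$$\operatorname{Var}\Psi\leq C_1^2\qquad\text{and}\qquad\Pp_d[\Psi\leq\E\Psi-a]\leq e^{-a^2/(2C_1^2)}\quad\text{for }a>0.$$
If $\mu\geq4C_1^2$, then $\E\Psi\geq\sqrt{3\mu}/2$, and consequently
\begin{equation}\label{conc}
\Pp_d\big[\Psi^2\leq\mu/4\big]\leq2e^{-\mu/(16C_1^2)}.
\end{equation}
If $\mu<4C_1^2$, the right side exceeds $1$, so~(\ref{conc}) holds in all cases. Since $\varphi_x\leq\eta$, outside this event there are at least $\mu/(4\eta^2)$ points $x\in\Gamma$ with $\varphi_x(s)>0$.

Let $x$ be such a point, and assume that $s$ is transversal. Use the coordinates $z\mapsto tz/\sqrt d$ on $2\Bb$. The locus $Z(s)$ becomes the zero set of $f=t^{-k}f_x(t\,\cdot)$, and $\sup_{2\Bb}|f-p|<\eta$. The pull-backs of $\omega$ and $g_\omega$, multiplied by $d/t^2$, converge in $C^\infty$ to the standard structures, uniformly in $x$ and $t$. So for $d\geq d_0$, Lemma~\ref{stable} gives a Lagrangian embedding of $\Lag$ into $Z(s)\cap B(x,\ep/\sqrt d)$. It satisfies the metric bounds in the definition of $N_{Lag}$, with $\delta=\ep/\sqrt d$ and a fixed constant $C$. Different points $x$ give disjoint images.

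If $\Lag$ is orientable, the forms $j_*\alpha_i$ extend by zero to closed forms on $Z(s)$, supported in the ball around $x$. As $x$ and $i$ vary, they form a family dual to the components of our copies. So the copies are independent. Theorem~\ref{random} follows, with $c=c_1\min\big(1/(4\eta^2),\,1/(16C_1^2)\big)$.\qed

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{ancona} M. Ancona, \emph{Existence of real algebraic hypersurfaces with many prescribed components}, arXiv:2205.06617.

\bibitem{AG} M. Ancona and D. Gayet, \emph{Metric and spectral aspects of random complex divisors}, arXiv:2311.09679.

\bibitem{AGM} D. Auroux, D. Gayet and J.-P. Mohsen, \emph{Symplectic hypersurfaces in the complement of an isotropic submanifold}, Math. Ann. 321 (2001), 739--754.

\bibitem{BPU} D. Borthwick, T. Paul and A. Uribe, \emph{Legendrian distributions with applications to relative Poincar\'e series}, Invent. Math. 122 (1995), 359--402.

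\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{EGL} Y. Eliashberg, S. Ganatra and O. Lazarev, \emph{Flexible Lagrangians}, arXiv:1510.01287.

\bibitem{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Graduate Studies in Mathematics 48, AMS, 2002.

\bibitem{gayet} D. Gayet, \emph{Systoles and Lagrangians of random complex algebraic hypersurfaces}, J. Eur. Math. Soc. 25 (2023), 1457--1496. Statements are numbered as in arXiv:1909.09023.

\bibitem{GW} D. Gayet and J.-Y. Welschinger, \emph{Expected topology of random real algebraic submanifolds}, arXiv:1307.5287.

\bibitem{gromov} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{GG} M. Gromov and L. Guth, \emph{Generalizations of the Kolmogorov-Barzdin embedding estimates}, arXiv:1103.3423.

\bibitem{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963), 504--537.

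\bibitem{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progress in Mathematics 254, Birkh\"auser, 2007.

\bibitem{mikhalkin} G. Mikhalkin, \emph{Decomposition into pairs-of-pants for complex algebraic hypersurfaces}, Topology 43 (2004), 1035--1065.

\bibitem{mohsen} J.-P. Mohsen, \emph{Limit holomorphic sections and Donaldson's construction of symplectic submanifolds}, arXiv:1610.06111.

\bibitem{NS} F. Nazarov and M. Sodin, \emph{On the number of nodal domains of random spherical harmonics}, Amer. J. Math. 131 (2009), 1337--1357.

\end{thebibliography}

\end{document}
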